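\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\bmin{b_{\min}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem*{question}{Question}

\title[Total Betti numbers of almost complex manifolds]{Almost complex manifolds with nonzero Euler characteristic and small total Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

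\begin{document}

\begin{abstract}
For odd $n$, we prove that the least total Betti number of a closed almost complex $2n$--manifold with nonzero Euler characteristic is asymptotic to $n$. Complex projective space is therefore asymptotically extremal. For even $n$ this is false: the lower bound $(1/2-o(1))n$ holds, but in infinitely many dimensions there are examples with total Betti number at most $(3/4+o(1))n$.
\end{abstract}

\maketitle

\section{Introduction}
An almost complex structure on a closed $2n$--manifold $M$ turns the Euler characteristic $\chi(M)$ into a Chern number. Chern numbers obey congruences, which become more restrictive as the rational cohomology of $M$ becomes smaller. On the other hand $|\chi(M)|$ is at most the total Betti number $b(M)=\sum_i b_i(M)$. One therefore expects $b(M)$ to be large unless $\chi(M)=0$.

The exception is necessary. A closed symplectic manifold has $b(M)\ge n+1$, but Hopf manifolds are complex and have $b(M)=4$ for every $n\ge2$. Sullivan conjectured that compact complex manifolds satisfy $b(M)\ge4$ when $n\ge3$. Building on work of Albanese and Milivojevi\'c \cite{AM}, Hu \cite{Hu} and independently Su \cite{Su} proved this for $n\ge4$, without using integrability. (For $n=3$, see the recent construction of complex structures on $S^6$ \cite{CA,En}.) Let
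\[
\bmin(n)=\min\{b(M): M\text{ closed almost complex},\ \dim M=2n,\ \chi(M)\ne0\}.
\]
Since $b(M)\le3$ implies $\chi(M)\neq0$, their theorem is the lower bound in the following statement. The upper bound comes from $\CP^n$.

\begin{fact}
For $n\ge4$ one has $4\le\bmin(n)\le n+1$.
\end{fact}

Su \cite{Su} also showed that a high power of $2$ divides $\chi(M)$ when $n$ is even and the rational cohomology lies in degrees $0,n,2n$. Li and Lin \cite{LL} extended the exclusion of total Betti number three to stably almost complex manifolds. These results concern manifolds with at most two nonzero Chern numbers. We consider arbitrary manifolds and ask:

\begin{question}
Does a nonzero Euler characteristic force the symplectic bound asymptotically? That is, does $\bmin(n)/n$ tend to $1$?
\end{question}

The answer is yes for odd $n$ and no for even $n$.

\begin{restatable}{theorem}{thmodd}\label{odd}
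For every $\eps>0$ and all sufficiently large odd $n$, a closed almost complex $2n$--manifold with $\chi(M)\ne0$ has $b(M)\ge(1-\eps)n$. Thus $\bmin(n)/n\to1$ along the odd integers.
\end{restatable}

\begin{restatable}{theorem}{thmeven}\label{even}
Along the even integers, $\frac12\le\liminf \bmin(n)/n\le\frac34$.
\end{restatable}

Both lower bounds come from a divisibility theorem which locates the cohomology in the degrees divisible by four.

\begin{restatable}{theorem}{thmdiv}\label{div}
For all $C,\eps>0$ there is $n_0$ with the following property. Let $M$ be a closed connected stably almost complex manifold of dimension $2n$, where $n\ge n_0$. If
\[
b(M)\le Cn\qquad\text{and}\qquad\sum_jb_{4j}(M)\le\Big(\frac12-\eps\Big)n,
\]
then every Chern number of $M$ is divisible by $2^{\lfloor\sqrt n\rfloor}$.
\end{restatable}

The constant $1/2$ here is optimal, as $\CP^n$ shows. The same example gives the following consequence.

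\begin{corollary}
For odd $n$, the least total Betti number of a compact complex $n$--fold with nonzero Euler characteristic is $(1+o(1))n$.
\end{corollary}

\begin{proof}
This number lies between $\bmin(n)$ and $b(\CP^n)=n+1$.
\end{proof}

Our results are asymptotic. We do not compute $n_0$, so they do not replace \cite{Hu,Su} in low dimensions. We also leave open the optimal constant for even $n$.

The proofs in \cite{AM,Hu} use the integrality of the signature and the Todd genus. We use all the Riemann--Roch integrality relations, and organize them by Adams operations in the manner of Adams and Atiyah \cite{AA}. In Section \ref{split}, a Chern number of small $2$--adic valuation is replaced by a product of many classes of low degree and logarithmically many other classes. Section \ref{small} shows that the first kind of factor produces cohomology in an initial range of degrees. The second kind defines an integer-valued polynomial. Sections \ref{poly} and \ref{large} show that its monomials, together with Poincar\'e duality, account for the remaining degrees. Section \ref{constr} prepares the examples for even $n$, which come from rational surgery \cite{Sul,Mi,Su}. They are modelled on quaternionic projective spaces, whose almost complex rational analogues are studied in \cite{Mi,KMR}. The theorems are proved in Section \ref{proofs}.

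\section{Splitting a Chern number}\label{split}
We begin with notation. The manifold $M$ is closed, connected and stably almost complex, of dimension $2n$. Its reduced stable tangent bundle is $\xi\in\widetilde K(M)$. We write $c_k$ for the Chern classes, $x_k=\ch_k\xi$, and $s_k=k!\,x_k$ for the power sums of the Chern roots. Classes in $K$--theory are identified with their Chern characters.

Let $v$ be the valuation of $\overline\QQ_2$ with $v(2)=1$, and let $\cO$ be its valuation ring. For rational $r$, the symbol $2^r$ denotes an element of valuation $r$. Elements of $H^{2d}(M;\overline\QQ_2)$ have \emph{weight} $d$, and $h_d=b_{2d}(M)$. Logarithms are to base $2$, and $\ell=\lceil\log(n+1)\rceil$. For $j\le k\le n$ we have $k-\ell\le v(k!)\le k$ and $v\binom kj\le\ell$.

We use the universal rings $\cC=\cO[c_1,c_2,\dots]$, graded by weight, and $\Lambda=\cO[[\gamma^1\xi,\gamma^2\xi,\dots]]$. Here $\gamma^k\xi$ is the $k$th elementary symmetric function of the $e^{z_i}-1$, where the $z_i$ are the Chern roots. For $Y\in\cC_d$, replacing each $c_k$ by $\gamma^k\xi$ gives an element $\widetilde Y\in\Lambda$ equal to $Y$ plus terms of higher weight. We need five standard facts.
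\begin{enumerate}
\item[(F1)] $\tau(\eta)=\int_M\eta\Td$ is an integer for $\eta\in K(M)$ \cite{AH}. Hence $\tau(\Lambda)\subset\cO$.
\item[(F2)] The class $\Td_j$ and the weight $d+j$ part of $\widetilde Y$ lie in $2^{-j}\cC$, because $(e^z-1)/z$ is a unit of $\ZZ_2[[z/2]]$. In particular the weight $j$ part of any $\eta\in\Lambda$ lies in $2^{-j}\cC$.
\item[(F3)] $\cC_d\subset2^{-d}\cO[s_1,s_2,\dots]$, because $k!\,c_k\in\ZZ[s_1,s_2,\dots]$.
\item[(F4)] Modulo weights above $n$ we have $s_k\in2^{-k\ell}\Lambda$. To see this, expand $z$ in powers of $e^z-1$.
\item[(F5)] For $t\in\ZZ_2$ the element $\psi^t\xi=\sum_kt^kx_k$ lies in $\Lambda$, by the binomial series.
\end{enumerate}

In Sections \ref{split}--\ref{large} we consider a sequence of manifolds with $n\to\infty$ such that
\begin{equation}\label{standing}
b(M)\le Cn,\qquad\text{and some Chern number of $M$ has valuation at most }\sqrt n.
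\end{equation}
Asymptotic notation refers to this sequence, and $n$ is always taken large. Put $L=\lceil2^{\sqrt{\log n}}\rceil$. A quantity is \emph{negligible} if it is $O(n/L^c)$ for some constant $c>0$. It remains negligible after multiplication by $L^{o(1)}$, for instance by a fixed power of $\ell$.

\begin{proposition}\label{splitting}
There are positive powers $\eta_1,\dots,\eta_m$ of $\xi$ with $m=O(\ell)$, positive integers $K_1,\dots,K_m$ with sum $K$, and a monomial $Y$ in $c_1,\dots,c_L$ of even weight $S=n-K$, such that
\[
\int_MY\prod_{i=1}^m2^{K_i}\ch_{K_i}\eta_i
\]
has negligible valuation.
\end{proposition}

\begin{proof}
Put $Z_k=c_k$ for $k\le L$ and $Z_k=2^kx_k$ for $k>L$. Define $\theta_k$ by $1+\sum c_k(-T)^k=\prod(1-\theta_kT^k)$. Then $\ZZ[c_1,\dots,c_k]=\ZZ[\theta_1,\dots,\theta_k]$ and $s_k=\sum_{d\mid k}d\,\theta_d^{k/d}$. Solving for $\theta_k$ shows by induction that
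\[
\theta_k\in2^{-2\ell(2k/L-1)}\cO[Z_1,Z_2,\dots]\qquad(L<k\le n).
\]
By \eqref{standing}, the least valuation $\rho$ of the integral of a weight $n$ monomial in the $Z_k$ is at most $\sqrt n+4\ell n/L$. This is negligible.

Order the monomials lexicographically, comparing the exponents of largest index first. Let $Z^\mu=\prod Z_k^{\mu_k}$ be the greatest monomial attaining $\rho$. We claim that its divisors are linearly independent in cohomology. Otherwise take a homogeneous relation with coefficients in $\cO$, at least one of them a unit. Let $Z^{\mu'}$ be the least divisor with a unit coefficient. Multiply the relation by $Z^{\mu-\mu'}$ and integrate. One term has valuation $\rho$ and all others have larger valuation, which is absurd. Hence $\prod(\mu_k+1)\le Cn$, and only $O(\ell)$ of the $\mu_k$ are nonzero.

If $k>L$ and $\mu_k>0$, then $2^{k\mu_k}\ch_{k\mu_k}(\xi^{\mu_k})$ equals $Z_k^{\mu_k}$ plus an $\cO$--combination of greater monomials. Indeed, every other term of its expansion contains some $x_j$ with $j>k$, and the factors with $j\le L$ are covered by (F2). Substituting these classes for the powers $Z_k^{\mu_k}$ therefore preserves the valuation $\rho$. This proves the proposition with $Y=\prod_{k\le L}c_k^{\mu_k}$, except for the parity of $S$.

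If $Y$ has odd weight, Newton's identities put it in the ideal of $\ZZ_2[c_1,\dots,c_L]$ generated by the $s_i$ with $i\le L$ odd. So we can replace $Y$ by some $s_iY_1$, with $Y_1$ a monomial of even weight, without raising the valuation. Replacing $s_i$ by $2^i\ch_i\xi$ raises it by at most $\ell$.
\end{proof}

\section{Factors of small weight}\label{small}
A \emph{test ideal} is an ideal $J$ of $\overline\QQ_2[s_1,s_2,\dots]$ of one of two kinds.
\begin{itemize}
\item For an odd prime $g$, it is generated by the $s_k$ with $g\nmid k$.
\item For $g=4$, it is generated by the $s_k$ with $4\nmid k$ and one form $\alpha s_8+\alpha's_4^2$, where $\alpha,\alpha'\in\cO$ and one of them is $1$.
\end{itemize}
We call these elements the \emph{generators} of $J$. They also generate $J\cap\cO[s_1,s_2,\dots]$ over $\cO[s_1,s_2,\dots]$, since the quotient by them is torsion free.

\begin{lemma}\label{universal}
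Let $J$ be a test ideal and $Y\in\cC_d$ with $d\ge1080$. There is $\eta\in\Lambda$ such that all components of $Y-2^{d/40}\eta$ of weight at most $d$ lie in $J$.
\end{lemma}

\begin{proof}
Work modulo $J$. Let $R_d$ consist of the weight $d$ parts of those elements of $\Lambda$ whose lower parts vanish. Then $R=\bigoplus R_d$ is an $\cO$--algebra, and $x_g\in R$. Put $y_k=(k-1)!\,x_k/2$. The total Chern class is $\exp(\sum(-1)^{k-1}2y_k)$, and $2^j/j!\in\ZZ_2$. Hence $\cC\subset\cO[y_1,y_2,\dots]$. It suffices to show that each weight $d$ monomial in the $y_k$ lies in $2^{d/36-3}R$.

By (F5), $f(a)=\sum_{j\ge1}a^jx_{gj}$ lies in $\Lambda$ whenever $a$ is a $g$th power in $\ZZ_2$. Given distinct $g$th powers $a_0=0,a_1,\dots,a_j$, the divided difference
\[
\sum_{i=1}^j\frac{f(a_i)}{D_i},\qquad D_i=\prod_{i'\ne i}(a_i-a_{i'}),
\]
is $x_{gj}$ plus higher terms. Thus $2^{\max v(D_i)}x_{gj}\in R$.

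\emph{Let $g$ be odd.} The nodes $1,3,\dots,2j-1$ give $2^{j-1}(j-1)!\,x_{gj}\in R$. Since $((g-1)j)!$ divides $(gj-1)!/(j-1)!$, we get
\[
y_{gj}\in2^{(g-3)j/2+\lfloor j/2\rfloor}R.
\]
The exponent is at least $gj/9$ unless $gj=3$. For that case use $\theta=(\psi^2\xi-\xi^2)/2=-\lambda^2\xi\in\Lambda$. The weight $6$ part of $\theta-4\xi$ gives $28x_6-x_3^2/2\in R$. As $2x_6\in R$, we have $y_3^2=x_3^2\in2R$. This settles odd $g$.

\emph{Let $g=4$.} For $j\ge3$ put $r=\lfloor(j+1)/3\rfloor$. Use the nodes $1+16i$ for $0\le i<j-r$ and $16(1+16i)$ for $0\le i<r$. For the two kinds of node, $v(D_i)$ is at most
\[
4(j-r-1)+v((j-r-1)!)\qquad\text{and}\qquad8r-4+v((r-1)!)
\]
respectively. In particular $16x_{12}\in R$. Now $v((4j-1)!/2)=3(j-1)+v((j-1)!)$, and $(j-1)!/(r-1)!$ is even. Hence
\[
y_{4j}\in2^{(j-2)/3}R\subset2^{4j/36}R\qquad(j\ge3).
\]
Put $y=240x_8$, so that $y_4$ and $y_8$ are unit multiples of $x_4$ and $y/2$. It remains to prove, for all $e\ge0$, that
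\begin{equation}\label{four}
x_4^e\in2^{\lfloor e/3\rfloor}R,\qquad(y/2)^e\in2^{e/2-2}R.
\end{equation}
The ideal $J$ imposes one linear relation between $y$ and $x_4^2$.

Suppose this relation is $y=\kappa x_4^2$ with $\kappa$ a unit. Then $\psi^2\xi-16\xi-\kappa\xi^2$ begins in weight $12$ with $4080x_{12}-\kappa^2x_4^3/120$. So $x_4^3\in8R$, which gives \eqref{four}.

Otherwise both $y$ and $x_4^2$ are $\cO$--multiples of $y-x_4^2=2w$. Here $w\in R$, being the weight $8$ part of $\theta-8\xi$. Thus $y,x_4^2\in2R$, and \eqref{four} will follow from $w^2\in2R$. Work modulo weights above $16$, so that $f$ has degree at most $4$. Lagrange interpolation of $f(256)$ from the nodes $0,1,16,17,33$ gives $\psi^4\xi\in8\Lambda$. Also $(\psi^2\xi-16\xi)^2=y^2\in4\Lambda$, so $(\psi^2\xi)^2\in4\Lambda$. Therefore
\[
2\psi^2\theta=\psi^4\xi-(\psi^2\xi)^2\in4\Lambda.
\]
Since $\theta^2\equiv\psi^2\theta$ modulo $2\Lambda$, we obtain $w^2=(\theta-8\xi)^2\in2\Lambda$, as required.
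\end{proof}

The next lemma inserts a power of a generator into a Chern number, at a controlled cost. Put $r=\lfloor n^{1/4}\rfloor$.

\begin{lemma}\label{insert}
Let $L\le L'\le L^2$ and $\rho\ge n^{3/4}$. Suppose $v(\int_MPYZ)\le\rho$, where $P\in\cO[s_1,s_2,\dots]$ is homogeneous of weight at most $\sqrt n$, the class $Z\in\cC$ is homogeneous, and $Y$ is a monomial in $c_1,\dots,c_{L'}$ of weight $S'\ge400\rho$. Then every test ideal $J$ has a generator $u$ of weight at most $2L'$ such that
\[
v\Big(\int_MPu^rY'Z'\Big)\le400\rho
\]
for some homogeneous $Z'\in\cC$ and some monomial $Y'$ in $c_1,\dots,c_{3L'}$ of weight at least $S'-400\rho$.
\end{lemma}

\begin{proof}
After moving a factor of weight less than $L'$ into $Z$, write $Y=\prod Y_i$ with monomials $Y_i$ of weights $d_i\in[L',2L']$. Choose $p$ so that $D=d_1+\dots+d_p\in[100\rho,101\rho]$. By Lemma \ref{universal}, each $Y_i$ with $i\le p$ agrees up to weight $d_i$ with $2^{d_i/40}\zeta_i+w_i$. Here $\zeta_i\in\Lambda$, and $w_i\in J$ has components of weight at most $d_i$. By (F2) and (F3), the weight $e$ part of $w_i$ lies in $2^{-2e}\cO[s_1,s_2,\dots]$. Since $PYZ$ has weight $n$,
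\[
\int_MPYZ=\tau\Big(P\prod_{i\le p}(2^{d_i/40}\zeta_i+w_i)\prod_{i>p}\widetilde Y_i\cdot\widetilde Z\Big).
\]
Multiply out the first product. By (F1) and (F4), a term with fewer than $n^{1/3}$ factors $w_i$ has valuation at least $D/40-o(\rho)>\rho$. So some term with at least $n^{1/3}$ such factors has valuation at most $\rho$.

Expand this term, including the Todd class, into homogeneous components. Express each component of a $w_i$ through the generators of $J$, and each component of a $\widetilde Y_i$ through Chern monomials. The weights taken from the first $p$ factors and the excess weights taken from the other factors add up to $D$. Hence the denominators divide $2^{2D}$. We obtain a number
\[
\int_MP\,u_1\cdots u_j\prod_{i>p}Y_i'\cdot Z''
\]
of valuation at most $\rho+2D$. Here $j\ge n^{1/3}$, the $u_i$ are generators of weight at most $2L'$, and $Z''\in\cC$. Each $Y_i'$ is a Chern monomial of weight $d_i+e_i$, with $e_i\ge0$ and $\sum e_i\le D$.

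There are at most $2L'+1$ such generators, so one occurs at least $r$ times. The indices with $e_i>L'$ have $\sum d_i\le2D$. Take $Y'$ to be the product of the remaining $Y_i'$, and collect the unused factors in $Z'$.
\end{proof}

\begin{proposition}\label{smallrange}
With $S$ as in Proposition \ref{splitting}, we have $\sum_{d\le S,\ d\text{ even}}h_d\ge S/2-o(n)$.
\end{proposition}

\begin{proof}
Suppose the sum is at most $S/2-\eps n$ along a subsequence. Let $I=[\eps n/2,S-\eps n/2]$. At least $\eps n$ even $d\le S$ have $h_d=0$, so there is an even $d_0\in I$ with $h_{d_0}=0$. Similarly at least $\eps n/5$ multiples of $4$ in $I$ have $h_d\le1$. Two of these are $d_1$ and $d_1+8e$ with $1\le e\le2/\eps$. The linear maps from weight $d_1$ to weight $d_1+8e$ form a space of dimension at most one. So a nontrivial combination of $s_8^e$ and $s_4^{2e}$ kills all classes of weight $d_1$. Up to a scalar it factors as $u_1\cdots u_e$, with each $u_i$ a form $\alpha s_8+\alpha's_4^2$ as above.

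Start from the Chern number in Proposition \ref{splitting}, with $P=1$ and a negligible $\rho\ge n^{3/4}$. Apply Lemma \ref{insert} repeatedly. First use $g=3$; this inserts $s_k^r$ for some $k\le2L$. Then use each odd prime $g$ dividing $k$. Finally use $g=4$ with each of the forms $s_4^2,u_1,\dots,u_e$. Since $k$ has $o(\log L)$ distinct prime factors, there are $o(\log L)$ steps. So $\rho$ and $L'$ grow by factors $L^{o(1)}$, and the hypotheses of the lemma persist.

Expand the final $Y'$ in power sums. We find a nonzero cohomology class $PY''$, where $Y''$ is a monomial in $s_1,\dots,s_{L^2}$ of weight at least $S-o(n)$. Let $g_0$ be the greatest common divisor of the $k$ for which $s_k^r$ was inserted in $P$, counting $(s_4^2)^r$ as an insertion of $s_4^r$. By construction $g_0\mid4$.

The product of $Y''$ with these powers $s_k^r$ has a divisor of any prescribed weight $d\in I\cap g_0\ZZ$. Indeed, all but boundedly many factors of $Y''$ can be grouped into blocks whose weights are multiples of $g_0$ and at most $4L^2$. Choose blocks so that $d$ exceeds their total weight by a number in $[4L^4,4L^4+4L^2]$. The inserted indices $k$ are at most $2L^2$, so this number is a nonnegative integer combination of them. The coefficients are less than $r$.

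Such a divisor is nonzero. If $g_0\le2$, this contradicts $h_{d_0}=0$. If $g_0=4$, the last $e$ steps must have inserted $u_1^r,\dots,u_e^r$. Then $u_1\cdots u_e$ does not kill the divisor of weight $d_1$, again a contradiction.
\end{proof}

\section{Coefficients of integer-valued polynomials}\label{poly}
We begin with two lemmas in one variable. The first is in the spirit of Lenstra's $p$--adic rule of signs \cite{Le}; the extremal choice in its proof resembles Bhargava's $P$--orderings \cite{Bh}.

\begin{lemma}\label{descartes}
Let $\phi=\sum\phi_eT^e\in\QQ_2[T]$ be nonzero, and let $z$ be the least index minimizing $v(\phi^{(z)}(1))$. There are $z+1$ exponents $e$ over which the average of $v(\phi_e)$ is at most $v(\phi^{(z)}(1)/z!)+\log(z+1)$.
\end{lemma}

\begin{proof}
For monic $p\in\ZZ[x]$ of degree $z$, the sum $\sum\phi_ep(e)$ is $\phi^{(z)}(1)$ plus an integer combination of lower derivatives. Its valuation is therefore $V=v(\phi^{(z)}(1))$. In particular $\phi$ has at least $z+1$ terms.

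Choose a set $E$ of $z+1$ exponents minimizing $\sum_{e\in E}v(\phi_e)+v(\Delta_E)$, where $\Delta_E$ is the Vandermonde determinant. For $e\in E$ take $p=\prod_{e'\in E\setminus\{e\}}(x-e')$. By minimality, $\phi_ep(e)$ has least valuation among the terms of the sum. Thus $v(\phi_e)+v(p(e))\le V$. Adding these inequalities gives
\[
\sum_{e\in E}v(\phi_e)+2v(\Delta_E)\le(z+1)V.
\]
Since $\prod_{i\le z}i!$ divides $\Delta_E$, we get $\sum_Ev(\phi_e)\le(z+1)(V-v(z!))+\sum_iv\binom zi$.
\end{proof}

\begin{lemma}\label{periodic}
Let $g=\sum g_et^e\in\ZZ_2[t]$ be divisible by $(t-1)^z$ and have degree at most $A=z+s\le n$. Let $Q\ge2$ be a power of $2$, and suppose $v(g_{e_0})\le u$. Then $v(g_e)\le u+A/Q+\ell$ for all $e\equiv e_0\pmod Q$ in $[0,A]$, with at most $u+2s/Q+\ell$ exceptions.
\end{lemma}

\begin{proof}
Write $g=\sum_{j\le s}r_jt^j(t-1)^{A-j}$ with $r_j\in\ZZ_2$. Then
\[
g_e=(-1)^{A-e}\binom Aep(e),\qquad p(x)=\sum_{j\le s}r_j\binom xj\Big/\binom Aj.
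\]
The coefficients of $\binom{e_0+2^iy}{j}$, as a polynomial in $y$, have valuation at least $-\sum_{i'>i}\lfloor j/2^{i'}\rfloor\ge-j/2^i$. So those of $f(y)=p(e_0+Qy/2)$ have valuation at least $-2s/Q-\ell$. Moreover $v(f(0))\le u$.

Let $e_0+Qn_1,\dots,e_0+Qn_B$ be the exceptions. Then $v(f(2n_i))>u+A/Q$. Divide $f$ by $\prod(y-2n_i)$ and evaluate at $0$. The quotient contributes a term of valuation at least $B-2s/Q-\ell$. The remainder contributes
\[
\sum_if(2n_i)\prod_{j\ne i}\frac{n_j}{n_j-n_i}.
\]
Each denominator divides some $a!\,a'!$ with $a+a'\le A/Q$, so this sum has valuation greater than $u$. Hence $B-2s/Q-\ell\le u$.
\end{proof}

Now let $F=\sum F_\nu t^\nu\in\QQ_2[t_1,\dots,t_m]$ be nonzero, of degree at most $n$. Call $F$ \emph{$K$--admissible} if
\[
F(\ZZ^m)\subset2^K\ZZ_2\qquad\text{and}\qquad v(F_\nu)\ge|\nu|-K\quad\text{for all }\nu.
\]
Expand $F=\sum f_\nu(t)_\nu$, where $(t)_\nu=\prod_it_i(t_i-1)\cdots(t_i-\nu_i+1)$. This change of basis is unitriangular over $\ZZ$, and we put $v(F)=\min v(F_\nu)=\min v(f_\nu)$. The first condition gives $v(f_\nu)\ge K-|\nu|$, so it implies the second if $\deg F\le K$. Together they give
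\begin{equation}\label{corner}
v(f_\nu)\ge\bigl||\nu|-K\bigr|.
\end{equation}
For $a\in\{0,1\}^m$, let $F_{a,\beta}$ be the Taylor coefficient of $(t-a)^\beta$. At least $\lfloor\nu_i/2\rfloor$ roots of $(t_i)_{\nu_i}$ are congruent to $a_i$ modulo $2$. So the contribution of $f_\nu(t)_\nu$ to $F_{a,\beta}$ has valuation at least $v(f_\nu)+\sum_i(\lfloor\nu_i/2\rfloor-\beta_i)_+$. It follows that
\begin{equation}\label{taylor}
v(F_{a,\beta})\ge\max\{0,\ (K-m)/2-|\beta|\}.
\end{equation}
It also follows that this contribution vanishes modulo $2^N$ unless
\begin{equation}\label{visible}
\bigl||\nu|-K\bigr|\le v(f_\nu)<N,\qquad\nu\ge\beta,\qquad\sum_i(\nu_i-2\beta_i)_+\le2N+m.
\end{equation}

Call an exponent $k$ \emph{dominant} if it minimizes $v(F_\nu)-w\cdot\nu$ for some vector $w$ with positive entries such that $1,w_1,\dots,w_m$ are linearly independent over $\QQ$. The minimizer is unique. It is also the minimizer of $v(f_\nu)-w\cdot\nu$, and $v(f_k)=v(F_k)$. For fixed $w$, the dominant term of a product is the product of the dominant terms.

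The next proof uses a residue formula of the kind underlying the Combinatorial Nullstellensatz \cite{Al}.

\begin{lemma}\label{local}
Let $F$ be $K$--admissible, $k$ dominant and $u=v(F_k)$. Given $q\le m$ and $a^*\in\{0,1\}^q$, there are $a\in\{0,1\}^m$ extending $a^*$ and an exponent $\beta$ with
\[
v(F_{a,\beta})\le u,\qquad\sum_i|2\beta_i-k_i|=O_q(u+m),\qquad\sum_{i>q,\ a_i=0}k_i\ge\frac14\sum_{i>q}k_i.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a product of $D$ forms $\sum_{i\in I}t_i-e$, with $I\ne\emptyset$ and $e\in\{0,1\}$. Let $E(a)$ be the number of these forms that are even at $a$. Then $v(\Phi_{a,\beta'})\ge\max\{0,E(a)-|\beta'|\}$. The dominant exponent of $F\Phi$ is some $l\ge k$ with $|l|=|k|+D$, and its coefficient has valuation $u$.

In each variable in turn, sum the residues at $0$ and $1$ of
\[
F\Phi\Big/\prod_it_i^{\lceil(l_i+1)/2\rceil}(t_i-1)^{\lfloor(l_i+1)/2\rfloor}.
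\]
Computed at infinity, the result is $(F\Phi)_l$ plus an integer combination of the $(F\Phi)_\nu$ with $\nu\ge l$, $\nu\ne l$. By dominance it has valuation $u$. Computed at the poles, it is an integer combination of the products $F_{a,\beta}\Phi_{a,\beta'}$ with $\beta+\beta'\le l/2$. So one such product has valuation at most $u$.

For this product $v(F_{a,\beta})\le u$. Using \eqref{taylor} and $|k|\le K+u$, we find
\begin{equation}\label{excess}
2E(a)-D\le3u+m,\qquad|k|-2|\beta|\le3u+m.
\end{equation}
Since $2\beta\le l$, the second inequality gives $\sum|2\beta_i-k_i|\le2D+3u+m$.

It remains to choose $\Phi$. Each form contributes $(-1)^{e+\sum_Ia_i}$ to $2E(a)-D$. So any integer combination of nontrivial characters of $\{0,1\}^m$ equals $2E-D$ for some $\Phi$, with $D$ the sum of the absolute values of its coefficients. For $i>q$ put $p_i=k_i/\sum_{j>q}k_j$, or $p_i=0$ if the denominator vanishes. The function
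\[
G(a)=\prod_{i\le q}\bigl(1+(-1)^{a_i-a_i^*}\bigr)\cdot\Bigl(1+2\sum_{i>q}p_i(-1)^{a_i}\Bigr)
\]
has mean $1$. It has at most $2^q(m+1)$ nonzero Fourier coefficients, of total absolute value at most $3\cdot2^q$. Let $T=3u+m+2^q(m+1)+1$, and obtain $2E-D$ by rounding the Fourier coefficients of $T(1-G)$. Then $D=O_q(u+m)$, and the first inequality in \eqref{excess} forces $G(a)>0$. This gives both assertions about $a$.
\end{proof}

We now show that an admissible polynomial has coefficients of small valuation in almost every degree of one parity in a long interval. Fix $q\ge1$. Put $\lambda_i=q^2+q-i$ for $i\le q$ and $\lambda_i=0$ for $i>q$.

\begin{proposition}\label{window}
Let $F$ be $K$--admissible in $m$ variables, with $q\le m=O(\ell)$, $K\asymp n$, and $v(F)$ negligible. After reordering the variables, there are a negligible integer $\rho\ge\ell^2$, a dominant $k$ with $v(F_k)=O(\rho)$, and $a,\beta$ as in Lemma \ref{local}, with the following properties. Put $W=k_1+\dots+k_q$ and $N=\rho\ell$.
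\begin{enumerate}
\item[(i)] We have $N=o(W)$, and $k_i\le W/q+o(W)$ for $i>q$. Every $\nu$ with $v(f_\nu)\le N$ satisfies $\lambda\cdot\nu\le\lambda\cdot k+o(W)$.
\item[(ii)] For all but $o(W)$ of the integers $d\in[W/2,W]$ of a suitable parity, there are $e_1,\dots,e_q$ with sum $d$ such that the Taylor coefficient of
$\prod_{i\le q}t_i^{e_i}\prod_{i>q}(t_i-a_i)^{\beta_i}$
in $F$ has valuation $o(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $k$.} Let $P(\rho)$ be the maximum of $\lambda\cdot\nu'$ over all rearrangements $\nu'$ of exponents $\nu$ with $v(f_\nu)\le\rho$. For negligible $\rho\ge v(F)$, \eqref{corner} gives $K/2m\le P(\rho)=O(K)$. Put $\delta=1/\log\log n$. Starting from $\max\{v(F),\ell^2\}$, multiply $\rho$ repeatedly by $\ell^2$. Within $O((\log\log n)^2)$ steps we reach a value with
\[
P(\ell^2\rho)\le(1+\delta)P(\rho).
\]
This $\rho$ is still negligible. Write $P=P(\rho)$, and reorder the variables so that $P=\lambda\cdot\nu^0$ with $v(f_{\nu^0})\le\rho$.

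Let $\kappa=\rho/(\delta P)$. Let $k$ be dominant for a very small perturbation of the weights $w_i=\frac12+\kappa\lambda_i$, and put $u=v(f_k)$. Comparing $k$ with $\nu^0$ and using \eqref{corner}, we get
\[
0\le u/2\le2\rho+\kappa(\lambda\cdot k-P).
\]
This first gives $u=O(\rho m/\delta)\le\ell^2\rho$. Hence $\lambda\cdot k\le(1+\delta)P$. The same inequality now gives $u\le6\rho$ and $\lambda\cdot k\ge(1-2\delta)P$. Thus $W\asymp P$ and $N=o(W)$. Moreover $\lambda\cdot\nu'\le\lambda\cdot k+o(W)$ for every rearrangement $\nu'$ of an exponent with $v(f_\nu)\le N$. Transposing two entries of $k$ shows that $k_j\le k_i+o(W)$ whenever $i\le q$ and $i<j$. This proves (i), and also $k_1\ge W/q-o(W)$.

Take $a,\beta$ from Lemma \ref{local} with $a^*=(1,0,\dots,0)$.

\emph{Step 2: polynomials in one variable.} Fix $i\le q$ and exponents $e_j=k_j+o(W)$ for $j<i$. Let $g(t_i)$ be the coefficient of $\prod_{j<i}t_j^{e_j}\prod_{j>i}(t_j-a_j)^{\beta_j}$ in $F$. We claim that
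\begin{equation}\label{tight}
g(t)\equiv(t^2-t)^zg_1(t)\pmod{2^N},\qquad z=k_i/2+o(W),\quad\deg g_1=o(W),
\end{equation}
with $g_1\in\ZZ_2[t]$.

Suppose $f_\nu(t)_\nu$ contributes to $g$ modulo $2^N$, and put $\Delta=\nu-k$. By \eqref{visible} we have $\sum\Delta_j=o(W)$, $\Delta_j\ge-o(W)$ for $j<i$, and $\sum_{j>i}(\Delta_j)_+=o(W)$. By (i),
\[
\sum_{j\ne i}(\lambda_j-\lambda_i)\Delta_j\le o(W).
\]
The factors $\lambda_j-\lambda_i$ are bounded, at least $1$ for $j<i$, and at most $-1$ for $j>i$. Hence $\sum_j|\Delta_j|=o(W)$, and in particular $\nu_i=k_i+o(W)$. Now $(t)_{\nu_i}$ contains $\lfloor\nu_i/2\rfloor$ quadratic factors congruent to $t^2-t$ modulo $2$. So modulo $2^N$ it is divisible by $(t^2-t)^{(\lfloor\nu_i/2\rfloor-N)_+}$. This proves \eqref{tight}.

Put $\rho_i=\rho(\log\log n)^i$ and $W_i=(W+k_1+\dots+k_i)/2$. We prove the following by induction on $i\le q$. The case $i=q$ gives (ii).
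\begin{quote}
$(A_i)$ For all but $o(W)$ of the $d\in[W/2,W_i]$ of a suitable parity, there is a coefficient as in (ii) of valuation at most $\rho_i$, with $e_j\le k_j+o(W)$ for $j\le i$ and $e_j=\beta_j$ for $i<j\le q$.
\end{quote}

\emph{Step 3: proof of $(A_1)$.} Take $g$ as in Step 2 with $i=1$. The polynomials $g(t)\pm g(-t)$ arise in the same way from the admissible polynomials $F(t_1,t_2,\dots)\pm F(-t_1,t_2,\dots)$. By \eqref{taylor}, their coefficients of $(t-1)^j$ have valuation at least $\max\{0,\beta_1-j-O(\rho)\}$. For one choice of sign, the coefficient with $j=\beta_1$ has valuation $O(\rho)$. Write that polynomial as $t^\pi\phi(t^2)$, where $\pi\in\{0,1\}$ and $\phi=\sum\alpha_j(T-1)^j\in\ZZ_2[T]$.

For $0\le y\le1$, consider the Gauss valuation on $\QQ_2[t-1]$ in which $t-1$ has value $y$. It gives $t$ the value $0$ and $\phi(t^2)$ the value $\min_j(v(\alpha_j)+2yj)$, since $t^2-1=(t-1)^2+2(t-1)$. Taking $y=1$ and $y=1/2$ yields
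\[
v(\alpha_j)\ge\beta_1-2j-O(\rho),\qquad\min_j(v(\alpha_j)+j)\le\beta_1/2+O(\rho).
\]
Also $v(\alpha_j)\ge0$ and $v(j!)=j+O(\ell)$. So the index $z'$ of Lemma \ref{descartes} satisfies $z'=\beta_1/2+O(\rho)$ and $v(\alpha_{z'})=O(\rho)$. By that lemma and Markov's inequality, $g$ has at least $k_1/4-o(W)$ coefficients of valuation at most $\rho_1$ whose exponents have parity $\pi$. By \eqref{tight} these exponents lie in $[k_1/2-o(W),k_1+o(W)]$. They therefore fill all but $o(W)$ of the available places. Adding $\beta_2+\dots+\beta_q$ gives $(A_1)$.

\emph{Step 4: $(A_{i-1})$ implies $(A_i)$.} Choose a power $Q$ of $2$ with $W/Q\asymp\rho_{i-1}\sqrt{\log\log n}$. Then $Q\to\infty$ and $Q=o(W)$. Recall that $W_{i-1}-W/2\ge k_1/2\asymp W$. Take an interval ending at $W_{i-1}$ whose length is $o(W)$, but is much larger than both $Q$ and the number of exceptions in $(A_{i-1})$. All but $o(Q)$ residue classes modulo $Q$ of the relevant parity contain a nonexceptional $d$ in this interval.

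For such a $d$ we must have $e_j=k_j+o(W)$ for all $j<i$, so \eqref{tight} applies. Apply Lemma \ref{periodic} to $(t-1)^zg_1$, with $e_0=\beta_i-z$ and $u=\rho_{i-1}$. Here $u+A/Q+\ell\le\rho_i<N$, and the number of exceptions is $o(W/Q)$. Thus $e_i$ can range over almost all of its residue class in $[k_i/2,k_i]$ while the valuation stays at most $\rho_i$. The total degree then covers all but $o(W/Q)$ members of the class of $d$ in $[W_{i-1},W_i]$. These estimates are uniform in the class, and summing them proves $(A_i)$.
\end{proof}

\section{Factors of large weight}\label{large}

\begin{proposition}\label{largerange}
With $K$ as in Proposition \ref{splitting}, all but $o(n)$ of the integers $d\equiv K\pmod2$ in $[0,K]$ satisfy $h_d\ne0$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. We show that there are at most $3\eps n$ exceptions for large $n$, so we may assume $K\ge2\eps n$. Fix $q>80C/\eps$. Adding classes $\eta_i=0$ with $K_i=0$, we may assume $m\ge q$.

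Let $\omega$ be twice the even weight part of $\widetilde Y\Td$. It begins with $2Y$ in weight $S$. For $\eta\in K(M)$,
\[
\int_M\eta\,\omega=\tau(\eta\widetilde Y)+(-1)^n\tau(\bar\eta\widetilde Y)\in\ZZ.
\]
Put $z_{i,j}=\ch_j(1+\eta_i)$, so that $z_{i,0}=1$, and define
\[
F(t_1,\dots,t_m)=2^K\int_M\omega\prod_{i=1}^m\Big(\sum_{j\ge0}z_{i,j}t_i^j\Big).
\]
At an integer point the $i$th factor is $1+\psi^{t_i}\eta_i$. All monomials of $F$ have degree at most $K$ and congruent to $K$ modulo $2$. So $F$ is $K$--admissible, and $v(F)$ is negligible by Proposition \ref{splitting}. Apply Proposition \ref{window}.

\emph{Step 1: $W\ge K-\eps n$.} Suppose not. Let $I$ be the set of $i>q$ with $a_i=0$. By Lemma \ref{local},
\[
\sum_{i\in I}\beta_i\ge(K-W)/8-O(\rho)\ge\eps n/9.
\]
Each of these $\beta_i$ is at most $W/q$. So there is a chain $\emptyset=I_0\subset I_1\subset\dots\subset I_T\subset I$ along which $\sum\beta_i$ increases at each step by a number in $[W/q,2W/q]$, with $T+1\ge\eps nq/(18W)$. Put
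\[
y_j=\prod_{i\in I_j}z_{i,\beta_i},\qquad
y_j'=2^K\omega\prod_{i\in I\setminus I_j}z_{i,\beta_i}\prod_{i>q,\ i\notin I}\Big(\sum_e\binom e{\beta_i}z_{i,e}\Big).
\]
For each nonexceptional $d$ in Proposition \ref{window}(ii), let $u_d=\prod_{i\le q}z_{i,e_i}$ be the corresponding class of weight $d$. The number of pairs $(d,j)$ is at least $(T+1)(W/4-o(W))>Cn$. We show that the classes $u_dy_j$ are linearly independent, contrary to \eqref{standing}.

Consider those of one fixed weight. Each $j$ occurs at most once, say with $d=d(j)$, and at most $q/2+1$ values of $j$ occur. Form the square matrix
\[
A_{jj'}=\int_Mu_{d(j)}\,y_j\,y_{j'}'.
\]
Every entry has valuation at least $0$. Indeed, it is a Taylor coefficient of an admissible polynomial formed like $F$, with some of the $\eta_i$ repeated. The diagonal entries have valuation $o(N)$.

For $j<j'$, the entry is a Taylor coefficient of $F$ in which the exponents $\beta_i$ with $i\in I_{j'}\setminus I_j$ have been replaced by $0$. By \eqref{visible}, an exponent $\nu$ contributing to it modulo $2^N$ has $\sum_{i>q}\nu_i\le K-W-2W/q+o(W)$. It follows that $\sum_{i\le q}\nu_i\ge W+2W/q-o(W)$, and
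\[
\lambda\cdot\nu\ge(q^2+2q)W-o(W),\qquad\text{whereas}\qquad\lambda\cdot k\le(q^2+q)W.
\]
This is excluded by Proposition \ref{window}(i). So the entries above the diagonal have valuation at least $N$. The diagonal term of $\det A$ then has smaller valuation than every other term, and $\det A\ne0$. This completes Step 1.

\emph{Step 2: discarding variables.} Write $2^{m-q}F$ as the sum of the $2^{m-q}$ signed sums of the polynomials $F(t_1,\dots,t_q,\pm t_{q+1},\dots,\pm t_m)$ that are even or odd in each $t_i$ with $i>q$. Each nonzero summand is $K$--admissible. In one of them the coefficient of $(t)_k$ has valuation $O(\rho)$; we work with that one.

Retain $t_1,\dots,t_q$ and, if necessary, one more variable, so that the polynomial is odd in an even number of the remaining variables. In each remaining variable $t_i$, take the $k_i$th finite difference at $0$ and divide by $2^{k_i}$. Let $K'$ be $K$ minus the sum of these $k_i$. By Step 1, $K'\ge K-\eps n-o(n)$.

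The result $F'$ has at most $q+1$ variables and degree at most $K'$, and it is $K'$--admissible. Since $v(k_i!)\le k_i$, we have $v(F')=O(\rho)$. If $F'$ has a monomial of degree $d$, then $d\equiv K\pmod2$. Also $h_d\ne0$, because the coefficient is the integral of a multiple of a class $\prod z_{i,e_i}$ of weight $d$.

\emph{Step 3: covering the interval.} Apply Proposition \ref{window} to $F'$, with $q$ now equal to its number of variables. Then $W=K'+o(n)$. So all but $o(n)$ of the degrees $d\equiv K\pmod2$ in $[K'/2,K']$ occur in $F'$.

The polynomial $F''(t)=2^{-\lfloor K'/2\rfloor}F'(2t)$ has the same monomials as $F'$, and it is $\lceil K'/2\rceil$--admissible. Lemma \ref{local} with $a^*=0$ gives an exponent $\beta$ for which $v(F'_\beta)$ and $\bigl||\beta|-K'/2\bigr|$ are negligible. So $v(F'')$ is negligible, and the same argument covers $[K'/4,K'/2]$. Repeating this a number of times depending only on $\eps$ covers $[\eps n,K']$ with $o(n)$ exceptions.
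\end{proof}

\section{Chern numbers modelled on quaternionic projective space}\label{constr}
In this section $n=2m$ with $m$ even. A \emph{datum} is a rational Poincar\'e duality algebra, with a fundamental class and a choice of Chern classes. For a datum $X$, let $\chi(X)$ and $\sigma(X)$ denote its top Chern number and its $L$--genus. Call $X$ \emph{integral} if $\tau$ takes integer values on $\ZZ[\gamma^1\xi,\gamma^2\xi,\dots]$, and define \emph{$p$--integral} similarly. Multiples of data are formed by scaling the fundamental class, and sums by connected sum. Chern numbers are linear under these operations.

We use the following realization theorem. It is the almost complex version, due to Milivojevi\'c \cite{Mi} and Su \cite[\S2]{Su}, of a theorem of Sullivan \cite{Sul}.

\begin{theorem}\label{realize}
Let $X$ be an integral datum of dimension divisible by $8$, on a $1$--connected algebra $A$. Suppose that the intersection form of $A$ is a sum of copies of $\langle1\rangle$ and $\langle-1\rangle$, that its signature is $\sigma(X)$, and that the Euler characteristic of $A$ is $\chi(X)$. Then $A$ is the rational cohomology ring of a closed simply connected almost complex manifold.
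\end{theorem}

For $a=(a_1,a_2,a_3)$, let $X(a)$ be the datum on $\QQ[z^2]/(z^{2m+2})$, with $z^2$ of degree $4$, given by
\[
\int z^{2m}=1,\qquad c=(1-z^2)^{a_1}(1-4z^2)^{a_2}(1-9z^2)^{a_3}.
\]
Its Chern numbers are integer-valued polynomials in $a$, so they make sense for $a\in\ZZ_p^3$. Put $y=4\sinh^2(z/2)$. All $\gamma^i\xi$ lie in $\ZZ_p[[y]]$, because
\[
\sum_iT^i\gamma^i\xi=\prod_{j=1}^3\bigl(1+(T-T^2)(e^{jz}+e^{-jz}-2)\bigr)^{a_j}.
\]

\begin{lemma}\label{two}
There is an even residue class $m_0$ modulo $64$ with the following property. Suppose $m\equiv m_0\pmod{64}$, and let $\mu$ be a power of $2$ with $m+1<2\mu$. Then there is $a\in\ZZ_2^3$ such that $\mu X(a)$ is $2$--integral, $\sigma(X(a))$ is a unit, and $\chi(X(a))=3\sigma(X(a))$.
\end{lemma}

\begin{proof}
Take $a=(m+1-t,0,t)$ with $t\in\ZZ_2$. Then $\Td=(z^2/y)^{m+1}(1+y/3)^{-2t}$. A change of variable in the residue shows that $\tau(\eta)$ is the coefficient of $y^m$ in
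\[
\eta\,(1+y/3)^{-2t}\,\frac{d(z^2)}{dy},\qquad\text{where}\quad\frac{d(z^2)}{dy}=\sum_{k\ge1}\frac{2(-y)^{k-1}}{k\binom{2k}k}.
\]
Since $v\binom{2k}k$ is the number of binary digits $1$ of $k$, we have $v\bigl(k\binom{2k}k/2\bigr)\le\lfloor\log k\rfloor\le v(\mu)$ for $k\le m+1$. So $\mu X(a)$ is $2$--integral.

Put $A_j=1+\frac13+\dots+\frac1{2j+1}$, so that $A_j\equiv(j+1)^2\pmod8$. The binomial theorem and the substitution $U=\tanh^2z$ give
\[
\chi=\sum_{i=0}^m\binom ti8^i(m+1-i),\qquad
\sigma=[U^m]\ \Big(1+\frac{8U}{3+U}\Big)^{2t}\sum_jA_jU^j.
\]
Suppose $m\equiv2\pmod8$. The coefficient of $U^m$ in $\frac U{3+U}\sum A_jU^j$ is congruent to $-(1^2+\dots+m^2)\equiv-1$ modulo $4$. So in $\ZZ_2[t]$, modulo $64$,
\[
\chi\equiv m+1+16t+32(t^2+t),\qquad\sigma\equiv A_m-16t.
\]
Thus $\sigma$ is a unit, and $\chi-3\sigma\equiv f(m)+32(t^2+t)$, where $f(m)=m+1-3A_m$. If $64\mid f(m)$, Hensel's lemma applied to $(\chi-3\sigma)/32$ gives the required $t$.

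Finally, $f(2)=-8/5$ is divisible by $8$. For $j\ge1$, the reciprocals of $2^j$ consecutive odd numbers have sum divisible by $2^{j+1}$. Hence $f(m+2^j)-f(m)\equiv2^j\pmod{2^{j+1}}$. So $64\mid f(m)$ on one class $m_0$ modulo $64$ with $m_0\equiv2\pmod8$.
\end{proof}

\begin{lemma}\label{oddp}
Let $p$ be an odd prime and $X_t=X(m+\frac12-t,t,0)$ for $t\in\ZZ_p$. Then $X_t$ is $p$--integral and $\sigma(X_0)=1$. If $m$ is a sum of distinct powers $3^i$ with $i\ge1$, then $\chi(X_t)$ is a $p$--adic unit for some $t$.
\end{lemma}

\begin{proof}
With $u=2\sinh(z/2)$ we have
\[
\tau(\eta)=\Res_{u=0}\ \eta\,u^{-2m-1}(1+u^2/4)^{-t-1/2}\,du,
\]
which lies in $\ZZ_p$ for $\eta\in\ZZ_p[[y]]$. Also $\sigma(X_0)=\Res_{z=0}\tanh^{-2m-1}z\,dz=1$. The $m$th finite difference of $\chi(X_t)$ in $t$ is $(-3)^m$, which settles $p\ge5$. For $p=3$, note that $\chi(X_0)=(2m+1)\binom{2m}m/4^m$. This is a unit by Kummer's theorem on carries.
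\end{proof}

We need two auxiliary data. Fix a prime $g\ge5$ dividing $m$, and assume $m\ge g!$. Let $S_d$ be the datum on $\QQ[x]/(x^2)$, with $x$ of weight $d\ge2$, given by $\ch\xi=x$ and $\int x=1$. Each $\gamma^i\xi$ with $i\ge1$ is an integer multiple of $x$, and $\Td=1-(B_d/d)x$, where $B_d$ is the usual Bernoulli number. Furthermore
\[
\chi(S_d)=(-1)^{d-1}(d-1)!,\qquad\sigma(S_d)=2^d(2^d-2)B_d/d.
\]

Let $\Gamma$ be the datum on $\QQ[x]/(x^{n/g+1})$, with $x$ of weight $g$, given by $\ch\xi=x$ and $\int x^{n/g}=(n/g)!$. It has the Chern numbers of the product $(S_g)^{n/g}$. So it is integral, with $\chi(\Gamma)=((g-1)!)^{n/g}$ and $\sigma(\Gamma)=0$.

Let $m'$ be the largest multiple of $g!$ not exceeding $m$. Multiply $S_{2m'}$ by the denominator of $B_{2m'}/2m'$, and let $\Sigma$ be the product of the result with $\CP^{2(m-m')}$. This is an integral datum of rank $O_g(1)$ with $\sigma(\Sigma)\ne0$. If $p<g$ is an odd prime, then $p\mid\chi(\Sigma)$. Since $p-1$ divides $2m'$, the theorems of Fermat and von Staudt--Clausen give $p\nmid\sigma(\Sigma)$.

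\begin{proposition}\label{global}
Suppose $m$ and $\mu$ satisfy the conditions of Lemmas \ref{two} and \ref{oddp}, and $g$ is as above. There is $a\in\ZZ^3$ such that $\mu X(a)$ is integral and some integer combination of $\mu X(a)$, $\Gamma$ and $\Sigma$ has $(\chi,\sigma)=(3\mu,\mu)$.
\end{proposition}

\begin{proof}
The vectors $(\chi,\sigma)$ of $\Gamma$ and $\Sigma$ span a subgroup of finite index $D$ in $\ZZ^2$. Let $\mathcal P$ be the set of primes that divide $D$ or are at most $n+1$. For each $p\in\mathcal P$ choose a triple in $\ZZ_p^3$ as follows. For $p=2$ use Lemma \ref{two}. For odd $p<g$ use Lemma \ref{oddp} with $\chi$ a unit. For $p\ge g$ use that lemma with $t=0$.

Choose $a\in\ZZ^3$ very close to all these triples. Then $\mu X(a)$ is $p$--integral for $p\in\mathcal P$, since this is an open condition. The other primes do not occur in the denominators of $\Td$ and $\gamma^i\xi$, as polynomials in the Chern classes, up to weight $n$. So $\mu X(a)$ is integral.

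Let $V\subset\ZZ^2$ be spanned by the three vectors $(\chi,\sigma)$. For odd $p$ we have $V\otimes\ZZ_p=\ZZ_p^2$. Indeed, it is spanned by the vectors of $\mu X(a)$ and $\Sigma$ if $p<g$, by those of $\mu X(a)$ and $\Gamma$ if $g\le p\in\mathcal P$, and by those of $\Gamma$ and $\Sigma$ otherwise. At $p=2$, the vector of $\mu X(a)$ is congruent modulo $D\ZZ_2^2$ to a unit multiple of $(3\mu,\mu)$. So $(3\mu,\mu)$ lies in $V\otimes\ZZ_p$ for every $p$, and hence in $V$.
\end{proof}

\section{Proof of main theorems}\label{proofs}

\thmdiv*

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$, and it satisfies \eqref{standing}. Write $n=S+K$ as in Proposition \ref{splitting}, with $S$ even. By Proposition \ref{smallrange}, the even weights up to $S$ contribute at least $S/2-o(n)$ to $\sum_jb_{4j}(M)$. Poincar\'e duality exchanges the weights $d\equiv K\pmod2$ in $[0,K]$ with the even weights in $[S,n]$. By Proposition \ref{largerange}, the even weights above $S$ therefore contribute at least $K/2-o(n)$. The total is at least $n/2-o(n)$, a contradiction.
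\end{proof}

\thmodd*

\begin{proof}
Passing to a component, we may assume that $M$ is connected. We may also assume $b(M)\le2n$. The Chern number $\int_Mc_n=\chi(M)$ is nonzero and at most $2n$ in absolute value. For large $n$ it is therefore not divisible by $2^{\lfloor\sqrt n\rfloor}$, and Theorem \ref{div} gives
\begin{equation}\label{half}
\sum_jb_{4j}(M)\ge(1-\eps)\frac n2.
\end{equation}
Since $n$ is odd, Poincar\'e duality exchanges the degrees divisible by $4$ with the degrees congruent to $2$ modulo $4$. Thus $b(M)\ge(1-\eps)n$. The limit follows from $\bmin(n)\le n+1$.
\end{proof}

\thmeven*

\begin{proof}
The proof of \eqref{half} does not use the parity of $n$, and gives the lower bound.

For the upper bound, fix $0<\eps<1/2$ and a prime $g\ge5$. As $\log3$ is irrational, there are infinitely many $i$ such that $3^i/2\mu\in[1-\eps,1-\eps/2]$ for some power $\mu$ of $2$. Fix $64g$ distinct powers of $3$ that exceed $1$ and are congruent to $1$ modulo $64g$. Adding some of them to $3^i$, we obtain $m$ with $m\equiv m_0\pmod{64}$ and $g\mid m$. For large $i$, Proposition \ref{global} applies, and $m\ge(1-\eps)2\mu$.

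Form the connected sum given by that proposition, omitting summands with coefficient zero. Its intersection form $\phi$ has rank $O_g(1)$. Add the form $(-\phi)\oplus\mu\langle1\rangle$ in the middle degree, by a connected sum with a datum whose Chern classes vanish. Since $\phi\oplus(-\phi)$ is hyperbolic, the intersection form is now a sum of copies of $\langle\pm1\rangle$, with signature $\mu$. The algebra lies in even degrees and has rank
\[
R=m+\mu+n/g+O_g(1),\qquad R\equiv\mu\pmod2.
\]
Finally add $|R-3\mu|/2$ copies of the cohomology of $S^2\times S^{2n-2}$ or of $S^3\times S^{2n-3}$, with vanishing Chern classes, so that the Euler characteristic becomes $3\mu$.

These additions do not change the Chern numbers. By Theorem \ref{realize} there is a closed almost complex $2n$--manifold with $\chi(M)=3\mu\ne0$ and $b(M)=R+|R-3\mu|$. Since $m<2\mu$,
\[
b(M)\le3\mu+\frac{2n}g+O_g(1)\le\Big(\frac3{4(1-\eps)}+\frac2g\Big)n+O_g(1).
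\]
Letting $i\to\infty$, and then $g\to\infty$ and $\eps\to0$, completes the proof.
\end{proof}

\end{document}
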